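\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\pH}{{}^{p}{\mathcal H}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\MB}{{\mathbf M}_{\mathrm B}}
\DeclareMathOperator{\MS}{SS}
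\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Cohomology jump loci of singular varieties via convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerer's theorem that the rank one cohomology jump loci of a constructible complex on a normal variety are finite unions of translated subtori, with torsion translations when the complex is of geometric origin. The proof works with sheaves on the Albanese variety and does not assume the theorem for smooth varieties. Its main step is a direct argument showing that a simple perverse sheaf of Euler characteristic zero on a semi-abelian variety is locally constant along a subgroup. The same proof covers every variety with $W_0H^1(X,\Q)=0$ and shows that the subtori are motivic.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complex algebraic variety $X$. Its rank one local systems form the algebraic group $\MB(X)=\Hom(H_1(X,\Z),\C^\times)$, and a constructible complex $\cF\in D^b_c(X,\C)$ cuts out in this group the \emph{cohomology jump loci}
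$$\Sigma^i_k(\cF):=\{L\in\MB(X):\dim H^i(X,\cF\otimes L)\ge k\},\qquad i,k\in\Z.$$

For smooth $X$ these closed subsets are finite unions of translated subtori. This goes back to Green--Lazarsfeld \cite{GL91} and Simpson \cite{Sim93} for the constant sheaf on a projective variety. For arbitrary $\cF$ it is due to Schnell \cite{Sch15} on abelian varieties and to Budur--Wang \cite{BW20} in general. On the singular side, Arapura--Dimca--Hain \cite{ADH16} treated $\Sigma^1_k(\C_X)$ for normal $X$, and Esnault--Kerz \cite{EK20} treated arithmetic $\cF$ under the hypothesis $W_0H^1(X,\Q)=0$, by $p$-adic methods. Lerer \cite[Theorem 1.1]{Ler} obtained the following result, of which we give a simpler proof.

\begin{thm}[\ref{cor_normal}]\label{intro_normal}
For a normal variety $X$ and any $\cF\in D^b_c(X,\C)$, each $\Sigma^i_k(\cF)$ is a finite union of translates of subtori. These are torsion translates when $\cF$ is of geometric origin.
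\end{thm}

Normality enters our proof only through the weights of $H^1$. We therefore get the next statement at no extra cost; it also contains Theorems 1.2 and 1.3 of \cite{Ler}. As in \cite{EK20}, a subtorus is \emph{motivic} if its tangent space at the identity is a mixed Hodge substructure of $H^1(X,\Q)$.

\begin{thm}[\ref{thm_weight}]
Theorem \ref{intro_normal} holds for every variety with $W_0H^1(X,\Q)=0$, and the subtori are motivic.
\end{thm}

The proof in \cite{Ler} is a reduction to the theory of absolute sets of \cite{BW20}. That theory rests on the Riemann--Hilbert correspondence, the constructibility of derived functors in families, moduli spaces of logarithmic connections, a theorem of Ax--Lindemann type and, for torsion, transcendental number theory. We need none of these for the two theorems above. We deduce them from the following property of perverse sheaves.

\begin{thm}[\ref{thm_zero}]\label{intro_zero}
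Let $P$ be a simple perverse sheaf of Euler characteristic zero on a semi-abelian variety. Then the cohomology sheaves of $P$ are locally constant on the cosets of an algebraic subgroup of positive dimension.
\end{thm}

This statement is known. It is due to Gabber--Loeser \cite{GaL96} for tori, to Weissauer \cite{Wei12} and Schnell \cite{Sch15} for abelian varieties, and to Liu--Maxim--Wang \cite{LMW21} in general. In \cite{Sch15} and \cite{LMW21} it is a consequence of the structure of jump loci. Our contribution is a short direct proof, which lets us run the implication in the other direction. We convolve $P$ with finitely many kernels, one for each of certain subgroups. Each convolution changes a complex only by a shift and by something locally constant along the subgroup, and all of them together annihilate $P$. The latter vanishing is a variant of the microlocal cut-off of Kashiwara--Schapira and Tamarkin, see \cite[\S5.2]{KS90} and \cite{GS14}.

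The passage from Theorem \ref{intro_zero} to jump loci, in Section \ref{sec_semiab}, uses an idea of Kr\"amer--Weissauer \cite{KW15}: cohomology outside degree zero is detected by the constituents of Euler characteristic zero in a high convolution power. An induction over quotients, as in \cite{Sch15}, finishes the semi-abelian case. Section \ref{sec_weight} is the customary reduction to the Albanese variety.

Apart from textbook sheaf theory and the mixed Hodge structure on $H^1$, the proof quotes three results, none of which concerns the shape of jump loci. They are the index formula of Franecki--Kapranov (Theorem \ref{thm_index}), vanishing for a Zariski-generic twist (Theorem \ref{thm_gv}), and Deligne's theorem that a rank one local system of geometric origin has finite order (Theorem \ref{thm_rankone}). We also recover the variant of Theorem \ref{intro_normal} for absolute $\Qbar$-points given in \cite{Ler}, by reducing it to the known case of a single rank one local system (Corollary \ref{cor_abs}).

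\medskip
\paragraph{\bf Notation} Varieties are integral, separated and of finite type over $\C$. Sheaves live on the analytic topology and have complex coefficients; a complex over $\Qbar$ is identified with its complexification. Stratifications are algebraic. The \emph{constituents} of a complex $\cF$ are the simple subquotients of its perverse cohomology sheaves $\pH^j(\cF)$.

We write $G$ for a semi-abelian variety of dimension $g$, with Lie algebra $\fg$ and universal covering $\exp:\fg\to G$. Thus $T^*G=G\times\fg^*$; complex covectors are identified with their real parts. A \emph{subgroup} $H\subset G$ is always algebraic and connected, so that $H$ and $G/H$ are semi-abelian. Its Lie algebra is $\fh$, with annihilator $\fh^\perp\subset\fg^*$. The Euler characteristic $\chi(\cF)$ of $\cF\in D^b_c(G,\C)$ can be computed with or without compact supports, and is unchanged by a rank one twist. The \emph{convolution} $\cF*\cG$ is the direct image with proper supports of $\cF\boxtimes\cG$ under the addition $G\times G\to G$. It is associative, and its unit is the skyscraper sheaf $\delta$ at $0$.

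\section{Perverse sheaves of Euler characteristic zero}

This section establishes Theorem \ref{intro_zero}, in a slightly more precise form.

\begin{thm}\label{thm_zero}
Let $P\in D^b_c(G,\C)$ be a simple perverse sheaf with $\chi(P)=0$. There are a subgroup $H\ne0$ and a rank one local system $M$ on $H$ such that, for all $r\in\Z$ and $x\in G$, the restriction of $\cH^r(P)$ to $x+H\cong H$ is a direct sum of copies of $M$.
\end{thm}

\subsection{Preliminaries on microsupports}
We use three general properties of the microsupport $\MS(F)$ of a bounded complex of sheaves $F$ on a manifold. Below, $V$ and $V'$ are finite-dimensional real vector spaces and $\Gamma,\Gamma'\subset V^*$ are closed cones.
\begin{enumerate}[(S1)]
\item The cohomology sheaves of $F$ are locally constant on the fibres of a submersion if and only if all covectors in $\MS(F)$ vanish on these fibres \cite[5.4.5]{KS90}.
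\item Suppose $\MS(F)\subset V\times\Gamma$ and $\MS(F')\subset V\times\Gamma'$, and let $\phi:V'\to V$ be an affine map with linear part $u$. By \cite[6.4.4, 6.4.5]{KS90},
$$\MS(\phi^*F)\subset V'\times\overline{{}^tu(\Gamma)},\qquad \MS(F\otimes F')\subset V\times\overline{\Gamma+\Gamma'}.$$
\item Let $s:V\to\R$ be linear and proper on the support of $F$, with $(v,-ds)\notin\MS(F)$ for all $v\in V$. Then $R\Gamma_{\{s\le a\}}(V,F)\to R\Gamma_{\{s\le b\}}(V,F)$ is an isomorphism for all $a<b$. This is the microlocal Morse lemma \cite[5.4.19]{KS90}.
\end{enumerate}

We will meet \emph{weakly constructible} complexes, that is, bounded complexes whose cohomology sheaves are locally constant, possibly of infinite rank, on the strata of a stratification. Our references are \cite[\S\S2--3]{MS22} and \cite[\S10.3]{KS90}. These complexes form a triangulated category, which is stable under the six operations for algebraic maps and carries the perverse $t$-structure. A simple constructible perverse sheaf stays simple in the larger heart, being the intermediate extension of an irreducible local system. The long exact sequence of perverse cohomology gives:
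\begin{enumerate}[(C1)]
\item A constituent of one term of a distinguished triangle of weakly constructible complexes is a constituent of one of the other two terms.
\end{enumerate}
Given a Whitney stratification of $G$ adapted to a weakly constructible $F$, the set $\MS(F)$ is the union of the closures of the conormal bundles of those strata along which the normal Morse datum of $F$ is nonzero. Up to a shift, each normal Morse datum is a $t$-exact functor to complexes of vector spaces \cite[\S3]{MS22}. Hence:
\begin{enumerate}[(C1),start=2]
\item If $P$ is a constituent of a weakly constructible complex $F$, then $\MS(P)\subset\MS(F)$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.3]{FK00}}]\label{thm_index}
For a perverse sheaf $P\in D^b_c(G,\C)$ one has
$$\chi(P)=\sum_\Lambda n_\Lambda\deg(\Lambda\to\fg^*).$$
Here $\Lambda$ runs over the irreducible components of $\MS(P)$, the multiplicities $n_\Lambda$ are positive, and a non-dominant map has degree zero. In particular $\chi(P)\ge0$.
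\end{thm}

\subsection{Proof of Theorem \ref{thm_zero}}
The first lemma produces the subgroups. For abelian varieties the argument is a familiar one; compare \cite{KW15} and \cite[Proposition 3.3]{DHL}.

\begin{lem}\label{lem_gauss}
If $P\in D^b_c(G,\C)$ is perverse and $\chi(P)=0$, there are nonzero subgroups $H_1,\dots,H_m$ with $\MS(P)\subset G\times(\fh_1^\perp\cup\dots\cup\fh_m^\perp)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be an irreducible component of $\MS(P)$ and $(x,\xi)$ a smooth point of it. We have $\dim\Lambda=g$, and $\Lambda\to\fg^*$ is not dominant by Theorem \ref{thm_index}. So the smooth locus of $\Lambda$ contains a smooth irreducible locally closed curve $C\times\{\xi\}$. As $\Lambda$ is conic and Lagrangian, the tautological $1$-form of $T^*G$ vanishes on this curve. This says that the invariant form $\xi$ vanishes on $C$. For large $N$, the alternating sum $C^{2N}\to G$ maps onto the subgroup $H\neq 0$ generated by $C-C$, and it pulls $\xi$ back to zero. By generic smoothness, $\xi\in\fh^\perp$.

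There are only countably many subgroups, because $\fh$ is the complex span of the sublattice $\pi_1(H)\subset\pi_1(G)\subset\fg$. An irreducible complex variety is not a countable union of proper closed subvarieties. Hence $\Lambda\subset G\times\fh^\perp$ for a single $H\ne0$.
\end{proof}

\begin{lem}\label{lem_orthant}
Let $F$ be a bounded complex of sheaves on a finite-dimensional real vector space $V$, and let $v,w_1,\dots,w_m\in V$ with $m\ge1$. Assume that each covector in $\MS(F)$ annihilates at least one $w_j$. Define $\phi:\R^m\to V$ by $\phi(t)=v-\sum t_jw_j$. Then
$$R\Gamma_c([0,\infty)^m,\phi^*F)=0.$$
\end{lem}

\begin{proof}
By (S2), every covector in $\MS(\phi^*F)$ has a coordinate equal to zero. The covectors in $\MS(\C_{[0,\infty)^m})$ have all coordinates $\ge0$ \cite[\S5.3]{KS90}. Put $K=\phi^*F\otimes\C_{[0,\infty)^m}$. By (S2) again, every covector in $\MS(K)$ has a coordinate $\ge0$, this being a closed condition.

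The function $s=t_1+\dots+t_m$ is proper on the support of $K$, and $-ds=(-1,\dots,-1)$ never lies in $\MS(K)$. Thus (S3) gives
$$R\Gamma_{\{s\le b\}}(\R^m,K)\cong R\Gamma_{\{s\le-1\}}(\R^m,K)=0$$
for all $b\ge0$. The direct limit of the groups $H^*_{\{s\le b\}}(\R^m,K)$ as $b\to\infty$ is $H^*_c(\R^m,K)$.
\end{proof}

The argument that follows imitates the fact that a solution of $\partial_1\cdots\partial_mu=0$ is a sum of functions, each independent of one variable.

\begin{proof}[Proof of Theorem \ref{thm_zero}]
Take $H_1,\dots,H_m$ as in Lemma \ref{lem_gauss}, and let $d_j=\dim H_j\ge1$.

\smallskip
\emph{Step 1: the kernels.} Let $S_j$ be the unit sphere of a Hermitian norm on $\fh_j$, and let
$$\beta_j:S_j\times[0,\infty)\to\fh_j,\qquad (w,t)\mapsto tw,$$
be the polar coordinate map. It is proper, it is a homeomorphism over $\fh_j\setminus\{0\}$, and its fibre over $0$ is a sphere of dimension $2d_j-1$. So the cone of $\C_{\fh_j}\to R\beta_{j*}\C$ is $\C_{\{0\}}[1-2d_j]$. Applying $R\exp_!$ we get a distinguished triangle on $G$,
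\begin{equation}\label{eq_triangle}
E_j\longrightarrow B_j\longrightarrow\delta[1-2d_j]\xrightarrow{+1},\qquad E_j=\exp_!\C_{\fh_j},\quad B_j=R(\exp\circ\beta_j)_!\C.
\end{equation}
The sheaf $E_j$ is a local system of infinite rank on $H_j$. Therefore $E_j$ and $B_j$ are weakly constructible.

For any bounded complex $F$ on $G$, base change gives $\exp^*(F*E_j)\cong\pi^*R\pi_!\exp^*F$, where $\pi:\fg\to\fg/\fh_j$ is the projection. By (S1),
\begin{equation}\label{eq_average}
\MS(F*E_j)\subset G\times\fh_j^\perp.
\end{equation}

\smallskip
\emph{Step 2: $P*B_1*\dots*B_m=0$.} By the K\"unneth formula and base change, the stalk of this complex at $\exp(v)$ is
$$R\Gamma_c\big(S_1\times\dots\times S_m\times[0,\infty)^m,\ \Phi^*\exp^*P\big),\qquad\Phi(w,t)=v-\sum t_jw_j.$$
Fix $w\in S_1\times\dots\times S_m$. Since $w_j\in\fh_j$, Lemma \ref{lem_orthant} applies to $\exp^*P$ and $w_1,\dots,w_m$. So the direct image with proper supports of $\Phi^*\exp^*P$ on $S_1\times\dots\times S_m$ has zero stalks, and the claim follows.

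\smallskip
\emph{Step 3: the subgroup.} Put $F_0=P$ and $F_j=F_{j-1}*B_j$. Then $P$ is a constituent of $F_0$ but not of $F_m=0$. Choose $j$ such that $P$ is a constituent of $F_{j-1}$ but not of $F_j$. Convolving \eqref{eq_triangle} with $F_{j-1}$ gives the triangle
$$F_{j-1}*E_j\longrightarrow F_j\longrightarrow F_{j-1}[1-2d_j]\xrightarrow{+1}.$$
By (C1), $P$ is a constituent of $F_{j-1}*E_j$. By (C2) and \eqref{eq_average}, $\MS(P)\subset G\times\fh_j^\perp$. By (S1), the cohomology sheaves of $P$ are locally constant on the cosets of $H:=H_j$.

\smallskip
\emph{Step 4: the monodromy.} Define $q,\mu:G\times\fh\to G$ by $q(x,v)=x$ and $\mu(x,v)=x+\exp v$. The cohomology sheaves of $\mu^*P$ are locally constant on the fibres of $q$, so $\mu^*P$ is a pullback under $q$ \cite[2.7.8]{KS90}. Hence there is an isomorphism $q^*P\to\mu^*P$ which is the identity on $G\times\{0\}$. For $\gamma\in\pi_1(H)\subset\fh$, its restriction to $G\times\{\gamma\}$ is an automorphism of $P$. It acts on each stalk $\cH^r(P)_x$ as the monodromy along $\gamma$ in the coset $x+H$. Since $P$ is simple, this automorphism is a scalar $\psi(\gamma)$. Take for $M$ the local system with monodromy $\psi$.
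\end{proof}

\section{Jump loci on semi-abelian varieties}\label{sec_semiab}

On $G$ it is convenient to use compact supports. For $\cF\in D^b_c(G,\C)$ put
$$S^i_k(\cF):=\{L\in\MB(G):\dim H^i_c(G,\cF\otimes L)\ge k\}.$$
This set is Zariski closed, because the groups $H^*_c(G,\cF\otimes L)$ are computed by the fibres of a perfect complex on the torus $\MB(G)$; see \cite[\S4]{LMW19}. The next definition lists all that we use about geometric origin.

\begin{defi}\label{defi_adm}
A class $\cC$ of constructible complexes on varieties is \emph{admissible} if:
\begin{enumerate}[(A1)]
\item it contains the constant sheaves and is stable under the six operations, and a complex lies in $\cC$ exactly when all its constituents do;
\item every rank one local system on a semi-abelian variety that lies in $\cC$ has finite order.
\end{enumerate}
\end{defi}

By (A1), such a class is stable under Verdier duality and convolution. It also contains the rank one local systems of finite order, since these are summands of direct images of constant sheaves under finite \'etale covers.

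\begin{thm}\label{thm_semiab}
For $\cF\in D^b_c(G,\C)$, each $S^i_k(\cF)$ is a finite union of translates of subtori $\MB(G/H)\subset\MB(G)$, with $H$ a subgroup of $G$. If $\cF$ lies in an admissible class, they are torsion translates.
\end{thm}

\subsection{Preliminaries on geometric origin and generic vanishing}
We say that a complex is \emph{of geometric origin} if all its constituents are so in the sense of \cite[6.2.4]{BBD82}. No semisimplicity is required. These complexes form the smallest class satisfying (A1), and the following classical fact shows that this class is admissible.

\begin{thm}[Deligne]\label{thm_rankone}
A rank one local system of geometric origin on a smooth variety has finite order.
\end{thm}

Indeed, by \cite[6.2.6]{BBD82} such a local system specializes to a lisse $\ell$-adic sheaf defined over a finite field, and in rank one the geometric monodromy of such a sheaf is finite \cite[1.3.4]{Del80}. The Hodge-theoretic counterpart is \cite[4.2.8]{Del71}.

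\begin{thm}[{\cite[Theorem 1.1]{BSS18}, \cite[Theorem 2.1]{Kra14}, \cite[\S4]{LMW19}}]\label{thm_gv}
Let $P\in D^b_c(G,\C)$ be perverse. For all $L$ in a dense Zariski open subset of $\MB(G)$, one has $H^r_c(G,P\otimes L)=0$ for $r\ne0$.
\end{thm}

The proofs in \cite{BSS18} and \cite{LMW19} are short and topological, and use no structure theorem. For an abelian variety one applies Artin vanishing on the Stein manifold $\fg$, together with duality. In general, a generic twist makes the two direct images of $P$ to the maximal abelian quotient of $G$ agree, and Artin vanishing then shows that they are perverse.

Call $L\in\MB(G)$ \emph{good} for $\cF\in D^b_c(G,\C)$ if $H^r_c(G,\pH^j(\cF)\otimes L)=0$ for all $j$ and all $r\ne0$. By Theorem \ref{thm_gv}, a generic $L$ is good. The perverse spectral sequence gives
\begin{equation}\label{eq_good}
\dim H^j_c(G,\cF\otimes L)=\chi(\pH^j(\cF))\qquad\text{if $L$ is good for $\cF$.}
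\end{equation}

\subsection{Proof of Theorem \ref{thm_semiab}}

\begin{prop}\label{prop_bad}
Let $\cF\in D^b_c(G,\C)$. The local systems which are not good for $\cF$ lie in a finite union of sets
$$Z(H,M)=\{L\in\MB(G):L|_H\cong M^{-1}\},$$
where $H\ne0$ is a subgroup and $M\in\MB(H)$. If $\cF$ lies in an admissible class, each $M$ can be taken of finite order.
\end{prop}

\begin{proof}
Treating each $\pH^j(\cF)$ separately, we may assume that $\cF=P$ is perverse. Let $K=P*\dots*P$, with $g+1$ factors. The pullback of $L\in\MB(G)$ under the addition $G^{g+1}\to G$ is $L\boxtimes\dots\boxtimes L$, so the K\"unneth formula gives
\begin{equation}\label{eq_kunneth}
H^*_c(G,K\otimes L)\cong H^*_c(G,P\otimes L)^{\otimes(g+1)}.
\end{equation}
First take $L$ good for both $P$ and $K$. The right side of \eqref{eq_kunneth} is then concentrated in degree zero, so \eqref{eq_good} shows that $\chi(\pH^j(K))=0$ for $j\ne0$. On perverse sheaves $\chi$ is additive and nonnegative. Hence each of the finitely many constituents $Q$ of $\bigoplus_{j\ne0}\pH^j(K)$ has $\chi(Q)=0$. Let $(H_Q,M_Q)$ be the pair attached to $Q$ by Theorem \ref{thm_zero}.

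Now let $L$ lie outside all the sets $Z(H_Q,M_Q)$. On each coset of $H_Q$, the cohomology sheaves of $Q\otimes L$ are sums of copies of a nontrivial rank one local system. Such a local system has no compactly supported cohomology, since $H_Q$ is a product of circles and lines. By base change along $G\to G/H_Q$ we get $H^*_c(G,Q\otimes L)=0$. Therefore
$$H^*_c(G,K\otimes L)\cong H^*_c(G,\pH^0(K)\otimes L).$$
The right side is the cohomology of a perverse sheaf, so it vanishes outside the degrees $[-g,g]$. If $H^r_c(G,P\otimes L)\ne0$, then \eqref{eq_kunneth} is nonzero in degree $(g+1)r$, which forces $r=0$. Thus $L$ is good for $P$.

Finally, if $P$ lies in an admissible class, so do $K$ and each $Q$. Pick $x$ with $Q_x\ne0$. Then $M_Q[\dim H_Q]$ is a constituent of $Q|_{x+H_Q}$. So $M_Q$ lies in the class, and it has finite order by (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_semiab}]
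We use induction on $g$, the case $g=0$ being trivial. If $k\le\chi(\pH^i(\cF))$, the closed set $S^i_k(\cF)$ contains every good $L$ by \eqref{eq_good}, so it equals $\MB(G)$. Otherwise it contains no good $L$, and it is covered by the finitely many sets $Z(H,M)$ of Proposition \ref{prop_bad}.

Consider one of these sets, and let $f:G\to G/H$ be the quotient map. The sequence of lattices $0\to\pi_1(H)\to\pi_1(G)\to\pi_1(G/H)\to0$ is split exact. So $Z(H,M)=L_0\otimes f^*\MB(G/H)$ for some $L_0$, which can be chosen of finite order if $M$ has finite order. By the projection formula,
$$S^i_k(\cF)\cap Z(H,M)=L_0\otimes f^*S^i_k\big(Rf_!(\cF\otimes L_0)\big).$$
If $\cF$ lies in an admissible class, then $L_0$ has finite order and $Rf_!(\cF\otimes L_0)$ lies in the same class. As $\dim G/H<g$, the induction hypothesis applies to the right side.
\end{proof}

\section{Varieties with $W_0H^1=0$}\label{sec_weight}

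It remains to transfer Theorem \ref{thm_semiab} to $X$.

\begin{thm}\label{thm_weight}
Let $X$ be a variety with $W_0H^1(X,\Q)=0$, and let $\cF\in D^b_c(X,\C)$. Each $\Sigma^i_k(\cF)$ is a finite union of translates of motivic subtori. They are torsion translates if $\cF$ lies in an admissible class, and in particular if $\cF$ is of geometric origin.
\end{thm}

\subsection{The Albanese map}
The following construction is standard for smooth varieties \cite{Iit76}. For singular ones, compare \cite{ADH16} and the use of $1$-motives in \cite{EK20}.

\begin{lem}\label{lem_alb}
Suppose $W_0H^1(X,\Q)=0$. There are a morphism of varieties $X'\to X$ which is a homeomorphism, and a morphism $a:X'\to G$ to a semi-abelian variety which induces an isomorphism $H_1(X',\Z)/\mathrm{torsion}\cong H_1(G,\Z)$.
\end{lem}

\begin{proof}
Let $p:Y\to X$ be a resolution of singularities, and extend it to a smooth proper hypercovering $Y_\bullet$ with $Y_0=Y$. By the descent spectral sequence \cite[\S8]{Del74}, the kernel of $p^*:H^1(X,\Q)\to H^1(Y,\Q)$ is a subquotient of $H^0(Y_1,\Q)$. It has weight zero, so it vanishes.

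Thus $N=H_1(X,\Z)/\mathrm{torsion}$ is rationally a quotient of $H_1(Y,\Z)$. It is therefore a graded-polarizable mixed Hodge structure of type $\{(-1,0),(0,-1),(-1,-1)\}$. By \cite[10.1.3]{Del74}, the functor $H_1$ is an equivalence from semi-abelian varieties to such torsion-free structures. So $N=H_1(G,\Z)$ for the semi-abelian variety $G=(F^1H^1(X,\C))^\vee/N$. Composing the Albanese morphism of $Y$ with the homomorphism to $G$ defined by $p_*$, we get a morphism $b:Y\to G$ which induces $p_*:H_1(Y,\Z)\to N$. Explicitly,
$$b(y)=\Big(\alpha\mapsto\int_{y_0}^y\omega_\alpha\Big)\bmod N,$$
where $y_0$ is a base point and, for $\alpha\in F^1H^1(X,\C)$, $\omega_\alpha$ is the logarithmic $1$-form on $Y$ representing $p^*\alpha$.

We claim that $b$ is constant on the fibres of $p$. Let $y\ne y'$ lie over $x$, and let $\gamma$ be a path from $y$ to $y'$. The pullback $H^1(X)=H^1(X,\{x\})\to H^1(Y,\{y,y'\})$ respects the Hodge filtration. In the target, $F^1$ is the space of logarithmic $1$-forms, paired with relative cycles by integration. Hence $\int_\gamma\omega_\alpha=\langle\alpha,[p\circ\gamma]\rangle$ for all $\alpha$. Since the loop $p\circ\gamma$ defines an element of $N$, we get $b(y)=b(y')$.

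Let $X'$ be the image of the proper morphism $(p,b):Y\to X\times G$. The projection $X'\to X$ is proper and bijective, hence a homeomorphism. Let $a:X'\to G$ be the other projection. On first homology $a_*p_*=b_*=p_*$, and $p_*$ is rationally surjective. So $a_*$ is the identity of $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_weight}}
Pulling back to $X'$ changes neither the jump loci nor the mixed Hodge structure on $H^1$, and it preserves admissible classes. So we may assume $X'=X$ in Lemma \ref{lem_alb}. Then $a^*$ identifies $\MB(G)$ with the identity component of $\MB(X)$. Each of the finitely many components of $\MB(X)$ has the form $L_0\otimes a^*\MB(G)$ with $L_0$ of finite order.

Fix such an $L_0$ and put $\cG=Ra_!\,\mathbb D(\cF\otimes L_0)$, where $\mathbb D$ is Verdier duality. If $\cF$ lies in an admissible class, so does $\cG$. For $L\in\MB(G)$, duality and the projection formula give
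$$H^i(X,\cF\otimes L_0\otimes a^*L)^\vee\cong H^{-i}_c(G,\cG\otimes L^{-1}).$$
The part of $\Sigma^i_k(\cF)$ in the component of $L_0$ is therefore $L_0\otimes a^*\big(S^{-i}_k(\cG)\big)^{-1}$, and Theorem \ref{thm_semiab} applies. The tangent space of $a^*\MB(G/H)$ is the image of $H^1(G/H,\Q)\to H^1(X,\Q)$, so this subtorus is motivic. \qed

\subsection{Normal varieties}

\begin{cor}\label{cor_normal}
Let $X$ be normal and $\cF\in D^b_c(X,\C)$. Each $\Sigma^i_k(\cF)$ is a finite union of translates of motivic subtori. These are torsion translates when $\cF$ is of geometric origin.
\end{cor}

\begin{proof}
A resolution $p:Y\to X$ has connected fibres by Zariski's main theorem, so $p_*\Q_Y=\Q_X$. By the Leray spectral sequence, $H^1(X,\Q)$ injects into $H^1(Y,\Q)$, which has weights $\ge1$. Now apply Theorem \ref{thm_weight}.
\end{proof}

This completes the proof of Theorem \ref{intro_normal}. In \cite[\S2.3]{Ler} the torsion statement is also given for absolute $\Qbar$-points. For $Y$ smooth and $\sigma\in\mathrm{Aut}(\C)$, conjugation of regular holonomic $\mathcal D$-modules defines an equivalence $\cF\mapsto\cF^\sigma$ from $D^b_c(Y,\C)$ to $D^b_c(Y^\sigma,\C)$. One calls $\cF$ an \emph{absolute $\Qbar$-point} if every $\cF^\sigma$ is defined over $\Qbar$. In this setting the role of Theorem \ref{thm_rankone} is played by a fact from transcendental number theory: \emph{a rank one local system on a smooth variety which is an absolute $\Qbar$-point has finite order.} This is the one-point case of \cite[Theorem 9.1.2]{BW20}, and it rests on the Gelfond--Schneider theorem and on \cite{Sim93}. We use it only for the next corollary, which contains it for quasi-projective varieties.

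\begin{cor}\label{cor_abs}
Let $X$ be normal and quasi-projective, and let $s:X\to Y$ be a closed embedding into a smooth variety. If $s_*\cF$ is an absolute $\Qbar$-point, each $\Sigma^i_k(\cF)$ is a finite union of torsion translates of subtori.
\end{cor}

\begin{proof}
Conjugation preserves supports, constant sheaves and the perverse $t$-structure, and it commutes with the six operations. Through closed embeddings it extends, with the same properties, to all quasi-projective varieties. Let $\cC$ be the class of complexes $\cG$ on such varieties for which all constituents of all $\cG^\sigma$ are defined over $\Qbar$. A simple perverse sheaf over $\Qbar$ remains simple over $\C$, and the six operations commute with this extension of scalars. So $\cC$ contains $\cF$ and satisfies (A1). It satisfies (A2) by the fact just quoted. When $X$ is quasi-projective, the proof of Theorem \ref{thm_weight} uses complexes only on quasi-projective varieties, so it applies to $\cC$.
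\end{proof}

\begin{rem}
Apart from the torsion assertion, Theorems \ref{thm_zero}, \ref{thm_semiab} and \ref{thm_weight} hold with the same proofs over any algebraically closed coefficient field, including those of positive characteristic. Indeed, Theorem \ref{thm_gv} is proved over any field in \cite{BSS18,LMW19}, and the formula in Theorem \ref{thm_index} depends only on the constructible function $x\mapsto\chi(P_x)$.
\end{rem}

\begin{thebibliography}{LMW21}

\bibitem[ADH16]{ADH16} D. Arapura, A. Dimca and R. Hain, \emph{On the fundamental groups of normal varieties}, Commun. Contemp. Math. \textbf{18} (2016); arXiv:1412.1483.

\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BSS18]{BSS18} B. Bhatt, C. Schnell and P. Scholze, \emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited}, Selecta Math. \textbf{24} (2018); arXiv:1702.06395.

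\bibitem[BW20]{BW20} N. Budur and B. Wang, \emph{Absolute sets and the Decomposition Theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020); arXiv:1702.06267.

\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[Del74]{Del74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[DHL]{DHL} Y. Dutta, F. Hao and Y. Liu, \emph{Generic vanishing, 1-forms, and topology of Albanese maps}, arXiv:2104.07074.

\bibitem[EK20]{EK20} H. Esnault and M. Kerz, \emph{Arithmetic subspaces of moduli spaces of rank one local systems}, Camb. J. Math. \textbf{8} (2020).

\bibitem[FK00]{FK00} J. Franecki and M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000); arXiv:math/9909088.

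\bibitem[GaL96]{GaL96} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996).

\bibitem[GL91]{GL91} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[GS14]{GS14} S. Guillermou and P. Schapira, \emph{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, in: Homological Mirror Symmetry and Tropical Geometry, Springer, 2014; arXiv:1106.1576.

\bibitem[Iit76]{Iit76} S. Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976).

\bibitem[KS90]{KS90} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem[Kra14]{Kra14} T. Kr\"amer, \emph{Perverse sheaves on semiabelian varieties}, Rend. Semin. Mat. Univ. Padova \textbf{132} (2014); arXiv:1309.4726.

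\bibitem[KW15]{KW15} T. Kr\"amer and R. Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1111.4947.

\bibitem[Ler]{Ler} L. A. Lerer, \emph{Cohomology jump loci and absolute sets for singular varieties}, arXiv preprint, November 2020.

\bibitem[LMW19]{LMW19} Y. Liu, L. Maxim and B. Wang, \emph{Generic vanishing for semi-abelian varieties and integral Alexander modules}, Math. Z. \textbf{293} (2019); arXiv:1707.09806.

\bibitem[LMW21]{LMW21} Y. Liu, L. Maxim and B. Wang, \emph{Perverse sheaves on semi-abelian varieties}, Selecta Math. \textbf{27} (2021); arXiv:1804.05014.

\bibitem[MS22]{MS22} L. Maxim and J. Sch\"urmann, \emph{Constructible sheaf complexes in complex geometry and applications}, in: Handbook of Geometry and Topology of Singularities III, Springer, 2022; arXiv:2105.13069.

\bibitem[Sch15]{Sch15} C. Schnell, \emph{Holonomic D-modules on abelian varieties}, Publ. Math. IH\'ES \textbf{121} (2015); arXiv:1307.1937.

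\bibitem[Sim93]{Sim93} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{26} (1993).

\bibitem[Wei12]{Wei12} R. Weissauer, \emph{Degenerate perverse sheaves on abelian varieties}, arXiv:1204.2247.

\end{thebibliography}
\end{document}
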